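# Open Richardson varieties with prescribed quivers and the deep locus conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bipartite graph, oriented from one part to the other, is the quiver of the cluster structure on an open Richardson variety of type $A$. The quiver is read off from the standard Poisson bracket. As a consequence we disprove the deep locus conjecture for open Richardson varieties, and hence for braid varieties. We also show that Kazhdan–Lusztig $R$-polynomials of symmetric groups are $\#P$-hard to compute, and that the coefficients of $\widetilde R$-polynomials can have arbitrarily many local maxima.

## 0. Introduction

This paper decides whether the toric action detects the cluster manifold of an open Richardson variety. We show that it does not.

Gekhtman, Shapiro and Vainshtein [GSV] attached to a cluster algebra a *cluster manifold*, glued from the tori of all clusters, and a toric action on it. They also showed that a compatible Poisson bracket, written in suitable monomial coordinates, reproduces the exchange matrix. A point of the affine cluster variety that lies in no cluster torus is now called *deep*. The toric action is free on every cluster torus, so every point with a nontrivial stabilizer is deep.

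Castronovo, Gorsky, Simental and Speyer [CGSS] conjectured the converse for locally acyclic cluster varieties. Using braid varieties, they proved it for skew-symmetric finite type and for the top positroid strata of $G(2,n)$ and $G(3,n)$. Neville and Simental [NS] proved it for trees and gave counterexamples among abstract acyclic cluster algebras. Tyler [T] proved it for locally acyclic surface type and for all finite types. Related questions on double Bruhat cells and on tori acting on braid varieties are studied in [Q, BGS]. For braid varieties, and in particular for open Richardson varieties, we know of no earlier proof or counterexample.

Our first goal is a realization theorem. For every bipartite graph we construct permutations $v\le w$ such that the quiver of the open Richardson variety $\mathcal R_{v,w}$ is exactly this graph. Arbitrary acyclic quivers were known to occur for Kac–Moody groups [GLS]; here the group is $SL_N$, with $N$ linear in the size of the graph. The method is that of [GSV]: the bracket is log-canonical in factorization parameters, and we recover the exchange matrix from it without computing any cluster variable.

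Our second goal is to produce deep points with trivial stabilizer. The result is a $30$-dimensional open Richardson variety for $SL_{23}$ containing a free orbit of deep points.

Lastly, the realization theorem shows that the independence polynomial of any bipartite graph is an $\widetilde R$-polynomial of a symmetric group, up to normalization. This gives the two statements on $R$-polynomials in the abstract.

Section 1 explains how to read the quiver from the Poisson bracket. Section 2 contains the construction. Deep points are treated in Section 3 and $R$-polynomials in Section 4.

## 1. Poisson brackets and exchange matrices of open Richardson varieties

### 1.1. Seeds and $\tau$-coordinates

Let $X$ be a smooth complex affine variety of dimension $D$ whose coordinate ring is a skew-symmetric cluster algebra with inverted frozen variables. A seed consists of functions $f_1,\dots,f_D$, the first $n$ of them mutable, and an $n\times D$ integer matrix $Z$. Its *quiver* has vertices $1,\dots,n$ and $z_{kl}$ arrows $k\to l$ whenever $z_{kl}>0$. As in [GSV], put $\tau_k=\prod_l f_l^{z_{kl}}$ for $k\le n$. The exchange relations are
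$$f_k\bar f_k=(1+\tau_k)\prod_{z_{kl}<0}f_l^{-z_{kl}}.\tag{1.1}$$

The *cluster torus* of the seed is the open set where no $f_l$ vanishes. The seed has *really full rank* if $\tau_1,\dots,\tau_n$ extend to a basis of the lattice of Laurent monomials in the $f_l$. Changing the sign of all rows of $Z$ in one connected component of the quiver changes neither the algebra nor its clusters. We allow this operation freely.

### 1.2. Factorization parameters

Let $B$ and $B_-$ be the upper and lower triangular subgroups of $G=SL_N$. Put $C_u=B_-uB/B$ and $\mathcal R_{v,w}=C_v\cap BwB/B$. For $v\le w$ this is a smooth irreducible affine variety of dimension $\ell(w)-\ell(v)$. It is dense in the intersection of the two closed Schubert varieties.

A *$p$-line* consists of all flags that agree with a given one except in dimension $p$. We use the following standard fact: if $u(p)<u(p+1)$, then a $p$-line meeting $C_u\cup C_{us_p}$ has exactly one point in $C_{us_p}$, and its other points lie in $C_u$.

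Let $s_{p_1}\cdots s_{p_\ell}$ be a reduced word for $w$, with each position declared to be a *crossing* or a *bridge*. Let $w_k$ be the product of the first $k$ letters, and $v_k$ the product of the crossings among them. We call this a *marked word* if
$$v_{k-1}(p_k)<v_{k-1}(p_k+1)\qquad\text{for all }k.$$
The crossings then form the positive distinguished subexpression for $v=v_\ell$, see [D, MR]. The number of bridges is $D=\dim\mathcal R_{v,w}$. A bridge $d$ has the *lower end* $d^-=v_d(p_d)$ and the *upper end* $d^+=v_d(p_d+1)$. Put $\beta_d=\varepsilon_{d^-}-\varepsilon_{d^+}$, where $\varepsilon_1,\dots,\varepsilon_N$ are orthonormal vectors.

A point $F$ of $X=\mathcal R_{v,w}$ determines a unique sequence of flags $F_0=B,F_1,\dots,F_\ell=F$ in which $F_{k-1}$ and $F_k$ are distinct points of a $p_k$-line. The *Deodhar torus* $T\subset X$ is the open set defined by $F_k\in C_{v_k}$ for all $k$.

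By [MR], $T\cong(\mathbb C^*)^D$, with one coordinate $t_d$ for each bridge, and $F_k=g_1\cdots g_kB$ on $T$. Here $g_k=\dot s_{p_k}$ at a crossing and $g_k=1\pm t_kE_{p_k+1,p_k}$ at a bridge. We choose the signs so that
$$g_1\cdots g_k=L_k\dot v_k,\qquad L_k=\prod_{\text{bridges }d\le k}(1+t_dE_{d^+d^-}),\tag{1.2}$$
with the factors in increasing order of $d$.

We need the following result of [GLSS]; see also [I, CGGLSS], and [CGGSSS] for the agreement of the constructions.

**Theorem 1.1.** *The ring $\mathbb C[\mathcal R_{v,w}]$ is a skew-symmetric cluster algebra. It has a seed of really full rank whose cluster torus is $T$. The irreducible components of $X\setminus T$ are the zero loci of the mutable variables of this seed.*

Open Richardson varieties with these cluster structures are special cases of braid varieties.

### 1.3. The complement of the torus

Fix a bridge $c$ and put $S=\{v_c(1),\dots,v_c(p_c)\}$. A *chain* for $c$ is a sequence of bridges $d_1,\dots,d_r$, all preceding $c$, such that
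$$d_1^-=c^-,\qquad d_s^+=d_{s+1}^-\quad(s<r),\qquad d_r^+=c^+.$$
The chain is *admissible* if for every $s<r$
$$d_s<d_{s+1}\iff d_s^+\in S.$$

For any position $c$, let $V_c$ be the set of $F\in X$ such that $F_k\in C_{v_k}$ for all $k\ge c$ and $F_{c-1}\notin C_{v_{c-1}}$.

**Lemma 1.2.** *(i) The components of $X\setminus T$ are the closures of the sets $V_c$, where $c$ runs over the bridges having an admissible chain.*

*(ii) Suppose that $c$ has exactly one admissible chain $d_1,\dots,d_r$. Then $t_c$ has a pole along $V_c$, and the monomial $\theta_c=\pm t_c/(t_{d_1}\cdots t_{d_r})$, with a suitable sign, equals $-1$ along $V_c$.*

*Proof.* The sets $V_c$ partition $X\setminus T$. If $c$ is a crossing, then $F_c$ is the only point of its $p_c$-line in $C_{v_c}$. Hence $F_{c-1}\in C_{v_{c-1}}$, and $V_c$ is empty.

Let $c$ be a bridge, and write $u=v_c$, $p=p_c$. On $V_c$ we have $F_{c-1}\in C_{us_p}$. Thus $V_c$ is a tower of bundles over $\mathcal R_{us_p,w_{c-1}}$, with fibre $\mathbb C$ at step $c$, fibre $\mathbb C^*$ at each later bridge, and a point at each later crossing. So $V_c$ is nonempty if and only if $us_p\le w_{c-1}$, and in this case it is irreducible of dimension $D-1$.

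Put $\omega=e_{u(1)}\wedge\dots\wedge e_{u(p)}$, and let $\omega'$ be obtained by replacing $e_{c^-}$ with $e_{c^+}$. For a flag, let $\Delta$ and $\Delta'$ be the coefficients of $\omega$ and $\omega'$ in the Plücker vector of its $p$-dimensional subspace, and let $\psi=\Delta'/\Delta$. On $T$, the Plücker vectors of $F_{c-1}$ and $F_c$ are $L_{c-1}\omega$ and $L_{c-1}(\omega+t_c\omega')$. Since $L_{c-1}$ is lower unitriangular,
$$\psi(F_{c-1})=\varphi,\qquad \psi(F_c)=\varphi+t_c,\tag{1.3}$$
where $\varphi$ is the coefficient of $\omega'$ in $L_{c-1}\omega$.

Expand the product (1.2). A set of bridges can contribute to $\varphi$ only if its roots add up to $\beta_c$, that is, only if it forms a chain. The factors act starting from the last one, and the factor $d$ replaces the index $d^-$ by $d^+$. An intermediate index that belongs to $S$ must be removed before it is inserted. An intermediate index outside $S$ must be inserted before it is removed. These are exactly the admissibility conditions. Therefore
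$$\varphi=\sum_{\text{admissible chains}}\pm\, t_{d_1}\cdots t_{d_r}.$$

We claim that $\varphi\neq0$ if and only if $us_p\le w_{c-1}$. The flags $F_{c-1}$ with $F\in T$ form a dense subset of $\mathcal R_{u,w_{c-1}}$. If $us_p\le w_{c-1}$, its closure contains the nonempty set $\mathcal R_{us_p,w_{c-1}}$, on which $\Delta'\ne0$. So $\varphi\ne0$.

Conversely, if $\varphi\neq0$, then $\Delta'$ does not vanish identically on $Bw_{c-1}B/B$. Hence the set of the first $p$ entries of $us_p$ is componentwise at most that of $w_{c-1}$. All other initial sets of $us_p$ are those of $u\le w_{c-1}$. The tableau criterion gives $us_p\le w_{c-1}$. This proves (i).

On $V_c$ we have $\Delta(F_{c-1})=0$, $\Delta'(F_{c-1})\ne0$ and $\Delta(F_c)\ne0$. By (1.3), $\varphi$ has a pole along $V_c$ while $\varphi+t_c$ is regular there. So $t_c$ has a pole and $t_c/\varphi=-1$ along $V_c$. This proves (ii). ∎

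### 1.4. Poisson brackets

Let $r=\sum_{a<b}E_{ab}\wedge E_{ba}$. The Sklyanin bivector on $G$ equals $\eta(g)=\operatorname{Ad}_gr-r$ in the right trivialization, and it descends to $G/B$. The next formula is known, see [EL]. We include a short proof.

**Lemma 1.3.** *A multiple of this bivector restricts to a regular Poisson bracket on $X$ such that*
$$\{\log t_d,\log t_e\}=\tfrac12(\beta_d,\beta_e)\qquad\text{for bridges }d<e.\tag{1.4}$$

*Proof.* We have $\eta(gg')=\eta(g)+\operatorname{Ad}_g\eta(g')$. So the bivector at $g_1\cdots g_\ell B$ is a sum of $\ell$ terms, the $k$th of which is obtained by inserting $\eta(g_k)$ in front of $g_k$.

Put $p=p_k$, $\xi_+=E_{p,p+1}$, $\xi_-=E_{p+1,p}$ and $h=[\xi_+,\xi_-]$. The tensor $r-\xi_+\wedge\xi_-$ is invariant under the corresponding copy of $SL_2$. Hence
$$\eta(\dot s_p)=-2\,\xi_+\wedge\xi_-,\qquad \eta(1+t\xi_-)=-t\,h\wedge\xi_-.$$

Let $k$ be a crossing, and insert $1+z\xi_-$ in front of $g_k$. The flags $F_0,\dots,F_k$ do not change. The flags $F_k,\dots,F_\ell$ are all translated by one element, which lies in $B_-$ by (1.2). We obtain a morphism from the affine $z$-line to the torus $T$, and such a morphism is constant. So the $k$th term vanishes.

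Let $k$ be a bridge. Inserting $t\xi_-$, where $g_k=1+t\xi_-$, gives the vector $t_k\partial/\partial t_k$. By (1.2), inserting $h$ gives $-\sum_{e\ge k}(\beta_k,\beta_e)\,t_e\partial/\partial t_e$.

Thus the bivector is tangent to $T$, and hence to $X$. It equals $-2$ times the bivector defined by (1.4). ∎

### 1.5. Recovering the exchange matrix

**Theorem 1.4.** *Suppose that every bridge has at most one admissible chain. Then the mutable variables of the seed in Theorem 1.1 are indexed by the bridges having such a chain, and*
$$z_{cd}=\{\log\theta_c,\log\theta_d\}$$
*up to one sign for each connected component of the quiver.*

*Proof.* By Lemma 1.2, we can index the mutable variables so that $f_c$ vanishes on $V_c$. The $f_l$ and the $t_d$ are two coordinate systems on the torus $T$. So, up to scalars, each consists of Laurent monomials in the other.

Let $T_c$ be the cluster torus with coordinates $\bar f_c$ and $f_l$, $l\neq c$. By (1.1), $f_c$ vanishes in $T_c$ to first order along the hypersurface $\tau_c=-1$. This hypersurface is irreducible because the seed has really full rank. Therefore the order of a monomial along $V_c$ is its exponent of $f_c$, and the monomials that are nonzero constants along $V_c$ are scalar multiples of powers of $\tau_c$. The monomial $\theta_c$ is of this kind, and it contains $t_c$ to the first power. So $\tau_c$ is proportional to $\theta_c^{\epsilon_c}$, with $\epsilon_c=\pm1$.

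We now argue as in [GSV, Theorem 1.4]. For $l\ne c$, relation (1.1) gives
$$\{\log\bar f_c,\log f_l\}=\mathrm{const}+\frac{\tau_c}{1+\tau_c}\,\{\log\tau_c,\log f_l\}.$$
The left side is regular on $T_c$, so the constant $\{\log\tau_c,\log f_l\}$ is zero. Hence there is a number $\lambda_c$ such that
$$\{\log\theta_c,\log f\}=\lambda_c\operatorname{ord}_{V_c}f\qquad\text{for every monomial }f.\tag{1.5}$$

Write $\theta_c=\pm\prod_d t_d^{\gamma_d}$. Since $\sum_d\gamma_d\beta_d=0$, formula (1.4) yields
$$\{\log\theta_c,\log t_e\}=\Big(\sum_{d<e}\gamma_d\beta_d,\ \beta_e\Big)+\gamma_e.$$
These numbers are integers, so (1.5) with $f=f_c$ shows that $\lambda_c\in\mathbb Z$. For $e=c$ the right side equals $-2+1=-1$. Thus $\lambda_c\operatorname{ord}_{V_c}t_c=-1$. Since $t_c$ has a pole along $V_c$, we get $\lambda_c=1$.

It follows that $z_{dc}=\operatorname{ord}_{V_c}\tau_d=\epsilon_d\{\log\theta_c,\log\theta_d\}$. Both the mutable part of $Z$ and the bracket are skew-symmetric, so $\epsilon_c=\epsilon_d$ whenever $z_{cd}\ne0$. ∎

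*Remark.* The monomials $\theta_c$ play the role of the cycles in the three-dimensional plabic graphs of [GLSS]. The argument above uses nothing about those graphs.

## 2. Richardson varieties with a prescribed quiver

### 2.1. Rows of cards

We encode marked words as follows. Take a row of $N$ cards, each carrying a *value* and a *tag*. Initially both entries of the $p$th card equal $p$. A pair of cards is *ascending* if the left one has the smaller value and the smaller tag.

Two moves are allowed, each on an adjacent ascending pair. A *crossing* interchanges the two cards. A *bridge* interchanges their tags only. After $k$ moves the values spell $v_k$ and the tags spell $w_k$. So every sequence of allowed moves is a marked word.

We name cards by their values and write tags as superscripts. Any rearrangement of the cards that reverses only ascending pairs can be carried out by crossings, since bubble sort reverses each of these pairs once and no others.

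### 2.2. The construction

Let $\Gamma$ be a finite simple bipartite graph with parts $I$, $J$ and edge set $E$. We put all isolated vertices into $J$, and we order $I$ and $J$ linearly. Let $N=3|J|+2|E|$.

Divide $\{1,\dots,N\}$ into consecutive *bands*, one for each $j\in J$, in the order of $J$. If $j$ has degree $k$, its band consists of
$$a_1<\dots<a_{k+1}<x<y<b_1<\dots<b_k.$$

**Step 1.** In each band do the following.

- (a) Bridge $x,y$.
- (b) For $r=k+1,\dots,1$, bridge $a_r,x$, and then move $a_r$ to the left past $a_{r-1},\dots,a_1$.
- (c) Bridge $x,y$ again. This is the *closing bridge of $j$*.
- (d) For $r=1,\dots,k$, move $b_r$ to the left past $y,b_1,\dots,b_{r-1}$, and then bridge $x,b_r$.
- (e) Rearrange the band as $a_{k+1}\;x\;a_kb_k\;\cdots\;a_1b_1\;y$.

Assign the pairs $a_kb_k,\dots,a_1b_1$, from left to right, to the neighbours of $j$ in increasing order. Denote the pair assigned to $i$ by $a_{ij}b_{ij}$. Write $x_j,y_j$ for $x,y$.

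**Step 2.** Rearrange the whole row as follows. First come the pairs $a_{k+1}x$ of all bands. Next comes one *block* for each $i\in I$, in the order of $I$. The cards $y_j$ come last. Within each of these groups the bands keep their order. If the neighbours of $i$ are $j_1<\dots<j_m$, its block is
$$A_1B_1\,A_2B_2\cdots A_mB_m,\qquad A_r=a_{ij_r},\quad B_r=b_{ij_r}.$$

**Step 3.** In each block do the following.

- (a) Bridge $B_r,A_{r+1}$ for $r=1,\dots,m-1$.
- (b) Rearrange the block as $B_1\cdots B_{m-1}\;A_1B_m\;A_2\cdots A_m$.
- (c) Bridge $A_1,B_m$. This is the *closing bridge of $i$*.

**Lemma 2.1.** *All these moves are allowed.*

*Proof.* After 1(a), the cards $x,y$ have tags $y,x$. In 1(b), the card $x$ has tag $y$ or $a_{r+1}$ just before it is b.ridged with $a_r$, so this pair is ascending. The card $a_r$ receives that tag, which exceeds the tags of $a_1,\dots,a_{r-1}$. After 1(b), the cards $x,y$ have tags $a_1,x$, so 1(c) is allowed. The band is now
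$$a_{k+1}^{\,y}\ a_k^{\,a_{k+1}}\cdots a_1^{\,a_2}\ x^{\,x}\ y^{\,a_1}\ b_1^{\,b_1}\cdots b_k^{\,b_k}.$$

In 1(d), the card $b_r$ has a larger value and a larger tag than every card to its left in the band. Writing $b_0=x$, we arrive at
$$a_{k+1}^{\,y}\ a_k^{\,a_{k+1}}\cdots a_1^{\,a_2}\ x^{\,b_k}\ b_k^{\,b_{k-1}}\cdots b_1^{\,b_0}\ y^{\,a_1}.$$
Move 1(e) reverses only pairs in which some $a_r$ with $r\le k$ precedes $x$ or some $b_s$. These pairs are ascending. After Step 1, all tags are still in their original bands, and each pair $a_{ij}b_{ij}$ is ascending.

Step 2 preserves the order of the cards of each band. So it reverses only pairs whose left card lies in a lower band than the right one, and these are ascending. The bridges in 3(a) are allowed because $B_r$ lies in a lower band than $A_{r+1}$.

After 3(a), the tag of $A_1$ lies in band $j_1$, and for $r\geq2$ the tag of $A_r$ lies in band $j_{r-1}$. For $s<m$ the tag of $B_s$ lies in band $j_{s+1}$, and the tag of $B_m$ lies in band $j_m$. Move 3(b) reverses the pairs $A_r,B_s$ with $r\le s<m$ and the pairs $A_r,B_m$ with $r\ge2$. All of them are ascending. Finally, $A_1,B_m$ is ascending: for $m\ge2$ by comparison of bands, and for $m=1$ by the previous paragraph. ∎

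Let $v$ and $w$ be the final rows of values and of tags. The number of bridges is $D=3|J|+3|E|$.

### 2.3. The quiver

**Lemma 2.2.** *Only the closing bridges have admissible chains, and each of them has exactly one. For $j\in J$ it is the bridge of Step 1(a). For $i\in I$ it is the chain through the values*
$$A_1,\ x_{j_1},\ B_1,\ A_2,\ x_{j_2},\ B_2,\ \dots,\ A_m,\ x_{j_m},\ B_m.\tag{2.1}$$

*Proof.* For a bridge made in 1(a), 1(b) or 3(a), no earlier bridge has the same lower end. For a bridge made in 1(d), no earlier bridge has the same upper end. So these bridges have no chains. When the closing bridge of $j$ is made, the only earlier bridge with lower end $x_j$ is the one from 1(a).

Consider the closing bridge of $i$. The set $S$ consists of $A_1$ and all cards to its left. It contains every $x_j$ and $B_1,\dots,B_{m-1}$. It contains none of $A_2,\dots,A_m$. Every other block is either contained in $S$ or disjoint from $S$.

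In the chain (2.1), the incoming bridge is earlier than the outgoing one at each $x_{j_r}$ and at each intermediate $B_r$. It is later at each intermediate $A_r$. So (2.1) is admissible.

Any other chain must leave (2.1) at some $x_j$. It cannot go to $y_j$, which is not the lower end of any bridge. So it goes to $b_{i'j}$ with $i'\ne i$, and it must then continue to a card $a_{i'j'}$ of the same block and on to $x_{j'}$. Admissibility would require $b_{i'j}\in S$ and $a_{i'j'}\notin S$, which is impossible. ∎

**Theorem 2.3.** *Let $v,w\in S_N$ be the permutations constructed from $\Gamma$. The quiver of the seed of $\mathcal R_{v,w}$ given by Theorem 1.1 is $\Gamma$, with every edge oriented from $I$ to $J$.*

*Proof.* By Lemma 2.2 and Theorem 1.4, the mutable variables are indexed by $I\sqcup J$. It remains to compute the brackets of the monomials $\theta_i$ and $\theta_j$.

Take two of them, $\theta=\pm\prod t_d^{\gamma_d}$ and $\theta'=\pm\prod t_d^{\gamma'_d}$. They involve disjoint sets of bridges. Expanding the scalar product in (1.4), we get
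$$\{\log\theta,\log\theta'\}=\frac12\sum_{z=1}^N\ \sum_{d,e}\operatorname{sign}(e-d)\,\gamma_d(\beta_d,\varepsilon_z)\,\gamma'_e(\beta_e,\varepsilon_z).$$
A value $z$ that occurs in $\theta$ is an end of exactly two of its bridges. At these two bridges $\gamma_d(\beta_d,\varepsilon_z)$ equals $1$ and $-1$. So $z$ contributes zero unless it occurs in both monomials and the two pairs of bridges alternate in time. Only the values $x_j$ occur in two different monomials.

For two neighbours $i,i'$ of $j$, the pairs of bridges at $x_j$ are nested, because 1(b) and 1(d) run in opposite orders. Hence $\{\log\theta_i,\log\theta_{i'}\}=0$. The monomials $\theta_j$ and $\theta_{j'}$ share no value, and neither do $\theta_i$ and $\theta_j$ for nonadjacent $i,j$.

If $i$ is adjacent to $j$, the four bridges at $x_j$ occur in Steps 1(a), 1(b), 1(c), 1(d). They belong to $\theta_j,\theta_i,\theta_j,\theta_i$ and carry the signs $-1,+1,+1,-1$. The formula gives $\{\log\theta_i,\log\theta_j\}=1$. ∎

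*Example.* Let $\Gamma_0$ be the $2\times3$ grid graph. It has $I=\{1,2,3\}$, and the three vertices of $J$ have the neighbourhoods
$$\{1,2\},\qquad\{2,3\},\qquad\{1,2,3\}.\tag{2.2}$$
Here $N=23$, and the construction gives
$$v=(3,4,10,11,18,19,7,2,23,17,6,14,1,22,9,16,13,8,21,15,5,12,20),$$
$$w=(5,7,12,14,20,23,18,22,3,6,10,17,21,2,4,13,16,19,9,11,1,8,15).$$
The lengths are $107$ and $137$, so $\dim\mathcal R_{v,w}=30$.

## 3. The cluster manifold and the toric action

### 3.1. The toric action

Throughout this section $X$ has a seed of really full rank whose quiver is a bipartite graph $\Gamma$ oriented from $I\neq\varnothing$ to $J$. We write $i\sim j$ for adjacent vertices. Up to monomials in the frozen variables,
$$\tau_i=\prod_{j\sim i}f_j,\qquad \tau_j=\prod_{i\sim j}f_i^{-1}.$$

The quiver is acyclic. By [BFZ, Corollary 1.17 and Theorem 1.20], $\mathbb C[X]$ is therefore generated by the $f_k$ and $\bar f_k$ over the Laurent ring of the frozen variables, and (1.1) are defining relations.

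The *toric action* is the action of the group
$$\mathbb D=\Big\{\lambda\in(\mathbb C^*)^D:\ \prod_l\lambda_l^{z_{kl}}=1\ \text{ for all }k\le n\Big\}$$
by $f_l\mapsto\lambda_lf_l$. It rescales every cluster variable, see [GSV, Lemma 2.3]. The *deep locus conjecture* [CGSS, Conjecture 1.1] asserts that every deep point of a locally acyclic cluster variety has a nontrivial stabilizer in $\mathbb D$.

Let $Y\subset X$ be the set defined by
$$f_i=\bar f_i=0\quad(i\in I),\qquad f_j\ne0\quad(j\in J).$$
By the above presentation, $Y$ is the subvariety $\{\tau_i=-1,\ i\in I\}$ of the torus whose coordinates are the $f_j$ and the frozen variables. In particular it is nonempty, of dimension $D-2|I|$.

**Lemma 3.1.** *The stabilizer of any point of $Y$ is the group of all $\lambda\in(\mathbb C^*)^I$ such that $\prod_{i\sim j}\lambda_i=1$ for every $j\in J$.*

*Proof.* An element of $\mathbb D$ fixes the point if and only if $\lambda_l=1$ for all $l\notin I$. For such $\lambda$, the equations of $\mathbb D$ indexed by $I$ are trivial, and those indexed by $J$ are the stated ones. ∎

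### 3.2. Gradings of exceptional representations

We recall the description of all clusters of an acyclic seed [BMRRT, CK], combined with the separation formula for frozen variables [FZ, DWZ].

The non-initial cluster variables correspond to the *exceptional* representations $M$ of the quiver. These are the representations with $\operatorname{End}M=\mathbb C$ and $\operatorname{Ext}^1(M,M)=0$. If $M$ has dimension vector $(m_k)$, then up to a monomial in the frozen variables the corresponding cluster variable is
$$X_M=\prod_{i\in I}f_i^{-m_i+\sum_{j\sim i}m_j}\ \prod_{j\in J}f_j^{-m_j}\ \sum_e\chi(\operatorname{Gr}_eM)\prod_k\tau_k^{e_k}.\tag{3.1}$$
Here $\operatorname{Gr}_eM$ is the variety of subrepresentations of dimension vector $e$.

Each cluster consists of the initial variables $f_k$ with $k$ outside some vertex set $K$, together with the variables $X_M$ for the $|K|$ indecomposable summands $M$ of a tilting representation of the full subquiver on $K$.

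Gradings of exceptional representations, and their use in computing Euler characteristics, are standard; compare [W]. We need the following version.

Let $H=(\mathbb C^*)^E$. Rescaling the maps $M_\alpha$, $\alpha\in E$, of an exceptional representation by $h\in H$ gives an exceptional representation of the same dimension vector, hence an isomorphic one. The pairs consisting of $h$ and such an isomorphism form a group, which is an extension of $H$ by $\operatorname{Aut}M=\mathbb C^*$. This group is a torus, so the extension splits.

Thus $H$ acts on the spaces $M_k$. In other words, they are $\mathbb Z^E$-graded, and $M_\alpha$ raises the degree by the basis vector $\alpha$. Fix such a grading for each $M$. Let $m_k(q)\in\mathbb Z[q_\alpha^{\pm1}:\alpha\in E]$ be the graded dimension of $M_k$, and let $m(q)$ be the vector of these dimensions.

**Lemma 3.2.** *For every $q\in(\mathbb C^*)^E$, the vectors $m(q)$ of the summands of a tilting representation on $K$ form a basis of $\mathbb C^K$.*

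*Proof.* For two graded representations $M,M'$ consider the exact sequence
$$0\to\operatorname{Hom}(M,M')\to\bigoplus_k\operatorname{Hom}(M_k,M'_k)\to\bigoplus_{\alpha:\,i\to j}\operatorname{Hom}(M_i,M'_j)\to\operatorname{Ext}^1(M,M')\to0.$$
It shows that the graded dimension of $\operatorname{Hom}(M,M')$ minus that of $\operatorname{Ext}^1(M,M')$ equals
$$\sum_k m_k(q^{-1})\,m'_k(q)-\sum_{\alpha:\,i\to j}q_\alpha^{-1}\,m_i(q^{-1})\,m'_j(q).$$
This is a bilinear expression in $m(q^{-1})$ and $m'(q)$ with a unitriangular matrix.

The summands of a tilting representation have no extensions between them. They can be ordered so that nonzero homomorphisms go in one direction only [HR]. So their Gram matrix is unitriangular as well. If $P(q)$ is the square matrix formed by their vectors $m(q)$, we conclude that $\det P(q^{-1})\det P(q)=1$. ∎

**Lemma 3.3.** *Suppose that $X_M$ is nonzero at some point of $Y$. Then there are Laurent polynomials $n_j(q)$, $j\in J$, such that*
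$$m_i(q)=\sum_{\alpha:\,i\to j}q_\alpha^{-1}n_j(q)\qquad\text{for all }i\in I.$$

*Proof.* Grade the ring $\mathbb C[X][f_j^{-1}:j\in J]$ by the exponents of the $f_i$, $i\in I$. This ring is generated by the $f_i$ and $\bar f_i$ over the Laurent ring of the remaining initial variables. So its homogeneous elements of nonzero degree vanish on $Y$. Consequently, on $Y$ we may keep only those terms of (3.1) for which
$$\sum_{j\sim i}(m_j-e_j)=m_i\qquad\text{for all }i\in I.\tag{3.2}$$

Fix numbers $e_j$ satisfying (3.2) and subspaces $U_j\subset M_j$ of these dimensions. They are completed to a subrepresentation by choosing, for each $i$, an arbitrary subspace of the kernel of
$$\mu_i:M_i\to\bigoplus_{j\sim i}M_j/U_j.$$
Summation over these choices produces the factor $\prod_i(1+\tau_i)^{\dim\ker\mu_i}$. On $Y$ we have $\tau_i=-1$. So only the tuples $(U_j)$ for which all $\mu_i$ are injective contribute. By (3.2), these $\mu_i$ are isomorphisms.

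Since $X_M$ is nonzero at our point, the variety of such tuples has nonzero Euler characteristic for some choice of the $e_j$. The torus $H$ acts on this variety, so it has a fixed point. At a fixed point the subspaces $U_j$ are graded. Let $n_j(q)$ be the graded dimension of $M_j/U_j$. The isomorphisms $\mu_i$ give the required equalities. ∎

### 3.3. Deep points with trivial stabilizer

**Theorem 3.4.** *If no vertex of $J$ has degree one, then every point of $Y$ is deep.*

*Proof.* By the hypothesis, we can choose $q\in(\mathbb C^*)^E$ so that $\sum_\alpha q_\alpha^{-1}=0$, where $\alpha$ runs over the edges at any given $j\in J$.

Suppose that all variables of some cluster are nonzero at a point of $Y$. This cluster contains no $f_i$ with $i\in I$, so the corresponding set $K$ contains $I$. Sum the equalities of Lemma 3.3 over $i\in I$. We find that $\sum_{i\in I}m_i(q)=0$ for every summand of the corresponding tilting representation. So the vectors $m(q)$ lie in a hyperplane of $\mathbb C^K$, contrary to Lemma 3.2. ∎

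**Theorem 3.5.** *Let $v,w\in S_{23}$ be as in the example of Section 2.3. Then $\mathcal R_{v,w}$ contains a subvariety of codimension $6$ all of whose points are deep and have trivial stabilizer. Hence the deep locus conjecture is false for open Richardson varieties and for braid varieties of type $A$.*

*Proof.* By Theorem 2.3, the results of this section apply with $\Gamma=\Gamma_0$. The degrees of the vertices of $J$ are $2,2,3$, so the points of $Y$ are deep by Theorem 3.4. By Lemma 3.1 and (2.2), their stabilizer is given by
$$\lambda_1\lambda_2=\lambda_2\lambda_3=\lambda_1\lambda_2\lambda_3=1,$$
and it is trivial. ∎

*Remark.* Here $\mathbb D$ is a torus of dimension $24$, and $Y$ is a single free orbit. The same proof applies to any bipartite graph in which no vertex of $J$ has degree one and the neighbourhoods of the vertices of $J$, viewed as $0$–$1$ vectors, span $\mathbb Z^I$.

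## 4. $R$-polynomials of symmetric groups

### 4.1. Independent sets

Recall that the Kazhdan–Lusztig polynomial $R_{v,w}(q)$ counts the points of $\mathcal R_{v,w}$ over $\mathbb F_q$. The polynomial $\widetilde R_{v,w}$ is defined by
$$R_{v,w}(q)=q^{D/2}\,\widetilde R_{v,w}(q^{1/2}-q^{-1/2}).$$
Its coefficients are nonnegative, and $\widetilde R_{v,w}(1)$ is the number of distinguished subexpressions for $v$ in any reduced word for $w$ [D]. Let $\iota_k(\Gamma)$ be the number of independent sets of size $k$ in $\Gamma$.

**Theorem 4.1.** *For the permutations constructed from a bipartite graph $\Gamma$,*
$$\widetilde R_{v,w}(z)=\sum_k\iota_k(\Gamma)\,z^{D-2k}.$$

*Proof.* We use the stratification of acyclic cluster varieties from [LS], in the presentation of Section 3.1. For a point of $X$, let $K$ be the set of mutable $k$ with $f_k=0$. If $f_k=0$ and $l\sim k$, then exactly one of the two monomials in the exchange relation for $l$ vanishes, so $f_l\ne0$. Hence $K$ is independent.

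On the stratum of an independent set $K$, the functions $\bar f_k$ with $k\in K$ are arbitrary. The nonzero initial variables are subject only to the equations $\tau_k=-1$ for $k\in K$. Since the seed has really full rank, the stratum is isomorphic to $\mathbb C^{|K|}\times(\mathbb C^*)^{D-2|K|}$.

The Hodge–Deligne polynomial of $X$ is therefore $\sum_k\iota_k(\Gamma)\,q^k(q-1)^{D-2k}$. By Deodhar's decomposition [D], it also equals $R_{v,w}(q)$. ∎

**Corollary 4.2.** *Computing $\widetilde R_{v,w}(1)$ for permutations $v,w$ given in one-line notation is $\#P$-complete. In particular, computing $R_{v,w}$ is $\#P$-hard.*

*Proof.* The problem is in $\#P$ because it counts distinguished subexpressions. The pair $v,w$ is constructed from $\Gamma$ in polynomial time, and counting the independent sets of a bipartite graph is $\#P$-complete [PB]. ∎

### 4.2. Failure of unimodality

Brenti conjectured that, for finite Coxeter groups, the nonzero coefficients of $\widetilde R_{v,w}$ form a log-concave sequence; see [Br]. We recall seeing a recent computer-assisted counterexample to log-concavity, and we claim no priority for that weaker statement. The graphs used below iterate an example of Bhattacharyya and Kahn [BK], which is the case $m=1$.

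**Corollary 4.3.** *For every $m$ there are permutations $v\le w$ such that the sequence of nonzero coefficients of $\widetilde R_{v,w}$ has more than $m$ local maxima.*

*Proof.* Let $a$ be large, and put $b=\lfloor a\log_23\rfloor$. For $r=1,\dots,m$, take sets $I_r$ and $J_r$ of size $a$ joined by a perfect matching, and a set $K_r$ of size $b-a$. Join every vertex of $I_r$ to every vertex of $K_1\cup\dots\cup K_r$. The resulting graph $\Gamma$ is bipartite.

Sort its independent sets by the largest $r$ for which they meet $I_r$. This gives
$$\sum_k\iota_k(\Gamma)t^k=\sum_{r=0}^mG_r(t)-G(t),\qquad G_r(t)=(1+2t)^{ra}(1+t)^{(m-r)b},$$
where $G$ has nonnegative coefficients and $G(1)\le m(2/3)^a3^{ma}$.

We have $2^{-m}3^{ma}\le G_r(1)\le3^{ma}$. Moreover, $G_r(t)/G_r(1)$ is the generating function of a sum of at most $mb$ independent Bernoulli variables. Its mean is $\nu_r=2ra/3+(m-r)b/2$, and $\nu_r-\nu_{r+1}>a/10$ for large $a$.

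By Hoeffding's inequality, the coefficients of $G_r$ at distance at least $a/40$ from $\nu_r$ have a sum that is exponentially small in $a$ relative to $3^{ma}$. Hence within distance $a/40$ of each $\nu_r$ some $\iota_k(\Gamma)$ is at least $c\,3^{ma}/a$, where $c>0$ depends only on $m$. At the integer nearest to $(\nu_r+\nu_{r+1})/2$, the ratio $\iota_k(\Gamma)/3^{ma}$ is exponentially small. So there are at least $m+1$ local maxima, and Theorem 4.1 completes the proof. ∎
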